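# Propriety of reference and Jeffreys posteriors for Gaussian processes with arbitrary designs and unknown smoothness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the reference posterior of a Gaussian process is proper for every design, every linear mean, and every correlation function built by sums and products from the Matérn, power exponential (including Gaussian), rational quadratic and spherical families and a nugget. Length scales, weights and smoothness parameters may all be unknown. The data need only avoid an explicit finite union of proper subspaces that does not depend on the kernel. We also extend Paulo's theorem on the two Jeffreys priors and show by examples where it fails. The main estimate is that the prior mass of the parameters with condition number at most T grows at most like a power of log T.

## 1. Setting and previous results

Let $x_1,\dots,x_n\in\mathbb R^d$ be distinct, and observe
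$$y\sim N(X\beta,\sigma^2\Sigma(\theta)),\qquad \Sigma(\theta)_{ij}=c(x_i-x_j;\theta),\qquad \theta\in\Theta\subset\mathbb R^r .$$
Here $X$ is an $n\times q$ matrix of rank $q<n$, with $q=0$ allowed. Put $m=n-q$. Let the columns of $W$ be an orthonormal basis of $(\operatorname{col}X)^\perp$, and set
$$K=W^\top\Sigma W,\qquad S^2=y^\top WK^{-1}W^\top y=\min_\beta\,(y-X\beta)^\top\Sigma^{-1}(y-X\beta).$$
We use the standard identity
$$|\Sigma|\,|X^\top\Sigma^{-1}X|=|X^\top X|\,|K|. \tag{1}$$

For a $C^1$ family $A(\theta)$ of positive definite $k\times k$ matrices, define $J_A=(\det g_A)^{1/2}$, where
$$(g_A)_{ij}=\operatorname{tr}(A^{-1}\partial_iA\,A^{-1}\partial_jA)-\tfrac1k\operatorname{tr}(A^{-1}\partial_iA)\operatorname{tr}(A^{-1}\partial_jA).$$
Thus $g_A$ is the Gram matrix of the traceless parts of the matrices $A^{-1/2}(\partial_iA)A^{-1/2}$. It is unchanged under $A\mapsto t(\theta)PAP^\top$, for $t>0$ of class $C^1$ and $P$ constant and invertible. The measure $J_A\,d\theta$ is invariant under reparametrization.

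The priors of Paulo [1] have the form $\pi(\theta)(\sigma^2)^{-a}\,d\beta\,d\sigma^2\,d\theta$. Taking a Schur complement in his Propositions 2.1 and 2.2 gives the following, up to constants.

| Prior | $\pi(\theta)$ | Standard exponent |
|---|---|---|
| reference | $\pi^R=J_K$ | $a=1$ |
| independence Jeffreys | $\pi^{J1}=J_\Sigma$ | $a=1$ |
| Jeffreys-rule | $\pi^{J2}=\det(X^\top\Sigma^{-1}X)^{1/2}J_\Sigma$ | $a=1+q/2$ |

Integrating out $\beta$ and $\sigma^2$ leaves a constant multiple of
$$L_a=|K|^{-1/2}(S^2)^{-(m/2+a-1)}.$$
We set $L_a=\infty$ if $S^2=0$ or $m/2+a-1\le0$, since the integral then diverges. We call the posterior *proper* if $\int_\Theta L_a\pi\,d\theta<\infty$. This integral is positive unless the prior vanishes identically.

**Previous results.**

- Berger, De Oliveira and Sansó [2] proved propriety of the reference posterior for isotropic kernels with one unknown range.
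- Paulo [1, Theorem 3.6] treated all three priors with $a>1/2$. He assumed a separable kernel, a Cartesian product design, a single regressor of Kronecker product form, and known smoothness.
- Ren, Sun and Sahu [3] relaxed the condition on the mean. Isotropic kernels with a nugget were treated in [4, 5]. Gu, Wang and Berger [6] treated the reference prior for product kernels on general designs, with or without a nugget.
- Muré [7] observed that all these works assume an expansion $\mathbf 1\mathbf 1^\top+\varepsilon(D+o(1))$ with $D$ nonsingular. Except on very small designs, this fails for Gaussian and rational quadratic kernels and for Matérn kernels with $\nu\ge1$. He proved propriety of the reference posterior for these kernels, for $y$ outside a hyperplane. His theorem concerns isotropic kernels with one unknown range, known smoothness and no nugget. For anisotropic Matérn kernels he constructed a different object, the Gibbs reference posterior [8].

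The survey of Gu and De Oliveira [9, §1.2] records that proofs are missing for smooth separable kernels and for smooth kernels with a nugget. Unknown smoothness was posed as a problem in [1, §3.5]. Han and De Oliveira [10] obtain propriety with unknown Matérn smoothness for an approximate reference prior, and leave the exact prior open.

## 2. New results

An *elementary correlation* is either the nugget $1\{h=0\}$ or a function $\rho(u)$, where
$$u=\Big(\sum_{k\in B}\xi_k^2h_k^2\Big)^{1/2},\qquad \varnothing\ne B\subset\{1,\dots,d\},\qquad \xi_k>0,$$
and $\rho$ is one of the following:

- power exponential: $e^{-u^\alpha}$, with $0<\alpha\le2$;
- rational quadratic: $(1+u^2)^{-\alpha}$, with $\alpha>0$;
- Matérn: $M_\nu(u)=\dfrac{2^{1-\nu}}{\Gamma(\nu)}(2\sqrt\nu\,u)^\nu\mathcal K_\nu(2\sqrt\nu\,u)$, with $\nu>0$;
- spherical: $(1-\frac32u+\frac12u^3)1\{u\le1\}$, with $|B|\le3$ and all $\xi_k$ equal.

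The factor $2\sqrt\nu$ only rescales the ranges.

A *standard model* is a finite convex combination of finite products of elementary correlations,
$$c=\sum_jp_j\prod_lc_{jl},$$
where each factor has its own set $B$ and its own parameters. We require the following.

- The unknown is $\theta=(\eta,\nu_1,\dots,\nu_\ell)\in H\times(0,\infty)^\ell$, with $H$ open and semialgebraic.
- All weights $p_j$, inverse ranges $\xi_k$ and exponents $\alpha$ are $C^1$ semialgebraic functions of $\eta$. For example, each may be a constant or a coordinate of $\eta$.
- Each Matérn order is a constant or one of the $\nu_i$.
- $\Sigma(\theta)$ is positive definite for every $\theta$.

This includes isotropic, separable, additive and axis-wise geometrically anisotropic kernels, with or without a nugget. Replicated observations are covered by adding a dummy coordinate that enters only the nugget.

Let $N_k$ be the number of distinct $k$th coordinates in the design, and let $\mathcal I=\prod_k\{0,\dots,N_k-1\}$. For $\gamma\in\mathcal I$, let $x^\gamma\in\mathbb R^n$ list the values on the design of the monomial with exponent $\gamma$. These vectors span $\mathbb R^n$, by tensor product interpolation. A *lower set* is a subset $\Lambda\subset\mathcal I$, possibly empty, that is closed under decreasing any coordinate. Define
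$$V_\Lambda=\operatorname{col}X+\operatorname{span}\{x^\gamma:\gamma\in\Lambda\},\qquad 
\mathcal E=\bigcup\{V_\Lambda:\ \Lambda\text{ a lower set},\ V_\Lambda\ne\mathbb R^n\}.$$
The set $\mathcal E$ is a finite union of proper subspaces, so it has probability zero under every parameter value. It depends only on the design and on $X$. For $d=1$ and $X=\mathbf 1$, it consists of the data interpolated by a polynomial of degree at most $n-2$.

Write $\operatorname{cond}$ for the ratio of the largest to the smallest eigenvalue.

**Theorem 1.** For every standard model, every design, every $X$ and every $y\notin\mathcal E$, the posterior for $\pi^R$ is proper for all $a\ge1$. Moreover, for $T\ge1$,
$$\int_{\operatorname{cond}K\ge T}L_a\,\pi^R\,d\theta\le C\,T^{-1/2}(1+\log T)^{m-1}.$$

This settles the three cases left open above: smooth separable kernels, smooth kernels with a nugget, and unknown smoothness. Matérn orders may range over all of $(0,\infty)$.

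**Theorem 2.** Consider a standard model and $y\notin\mathcal E$. The posteriors for $\pi^R$, $\pi^{J1}$ and $\pi^{J2}$ are all proper in each of the following cases.

(a) $X=\mathbf 1$ and $a>1$. In particular, the Jeffreys-rule posterior with a constant mean is proper on every design.

(b) $X=\mathbf 1$ and $a>1/2$; the kernel is a product of two standard correlations on complementary groups of coordinates; and the design contains one rectangle $\{s,s'\}\times\{t,t'\}$ of four distinct points for this splitting.

(c) $X$ is arbitrary and $a>1/2$; the kernel is a product of standard correlations on $b\ge2$ disjoint groups of coordinates; the design is a corresponding Cartesian product with factor sizes $n_k\ge2$; and either all $n_k\ge q+2$, or $q=1$ and $n\ge8$.

For the four kernel families of [1] and $y\notin\mathcal E$, part (c) contains Paulo's theorem on every grid with at least eight points. It removes the nonsingularity assumption, the Kronecker form of the mean, and the assumption of known smoothness.

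The next result shows that restrictions of the kinds above are necessary.

**Proposition 3.**

(i) Let $X=\mathbf 1$ and $c(h)=\exp(-\sum_{k=1}^d\theta_k|h_k|^\alpha)$, with $\alpha\in(0,2)$ fixed. If $n>d$, then for Lebesgue almost every design the independence Jeffreys posterior is improper for every $y$.

(ii) Take the design $\{0,1\}^2$ and $c(h)=e^{-\theta_1|h_1|-\theta_2|h_2|}$.

- If $X=\mathbf 1$ and $a\le1/2$, all three posteriors are improper for every $y$.
- If $X=\mathbf 1$, $a\le3/2$ and $y_{00}-y_{01}-y_{10}+y_{11}=0$, all three posteriors are improper.
- If $X=(1,2)^\top\otimes(1,2)^\top$, the Jeffreys-rule posterior is improper for every $y$.

By (i), the prior recommended in [1] fails almost surely for this kernel on randomized Latin hypercubes. The examples in (ii) satisfy Assumptions A1–A8 of [1]. So Theorem 3.6 of [1] needs a restriction on $y$, and its Jeffreys-rule assertion can fail on the $2\times2$ grid.

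We do not treat an unknown rotation of the coordinate axes, and we do not decide propriety for every $y\in\mathcal E$.

**Conventions.** Constants, including those implied by $\lesssim$ and $\asymp$, may depend on the model, the design, $X$, $a$ and $y$, but never on $\theta$. For positive semidefinite matrices, $A\asymp B$ means $C^{-1}B\preceq A\preceq CB$. This relation is preserved by sums, positive mixtures and congruences. By the Schur product theorem, it is also preserved by entrywise products.

The eigenvalues of $\Sigma$ are $\lambda_1\ge\dots\ge\lambda_n$, and those of $K$ are $\mu_1\ge\dots\ge\mu_m$. We have $1\le\lambda_1\le n$. By interlacing, $\lambda_n\le\mu_m\le\lambda_m$ and $\operatorname{cond}K\le\operatorname{cond}\Sigma$.

## 3. Finitely many bases nearly diagonalize the model

For $s\in[0,\infty)^d$, let
$$G(s)_{ij}=\exp\Big(-\sum_ks_k(x_{ik}-x_{jk})^2\Big).$$
The first lemma uses the Vandermonde scaling familiar from the flat limit of kernel matrices [11]. We set $0^0=1$.

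**Lemma 1.** Uniformly in $s$,
$$G(s)\asymp\sum_{\gamma\in\mathcal I}\prod_k\min(1,s_k)^{\gamma_k}\;x^\gamma(x^\gamma)^\top. \tag{2}$$
There is also an integer $\kappa$ such that, for all $s$ and $t$,
$$\pm\frac{d}{dt}G(e^ts)\preceq\kappa\,G(e^ts). \tag{3}$$

*Proof.* First take $d=1$, with distinct points $t_1,\dots,t_N$. Let $V=(t_l^{\,j})_{l,j}$, $0\le j<N$, be the Vandermonde matrix. Put
$$\phi_j(\omega)=\sum_l(V^{-1})_{jl}\,e^{i\omega t_l}=\frac{(i\omega)^j}{j!}+O(\omega^N).$$
The function $\psi_j(\omega)=\phi_j(\omega)/\omega^j$ is entire, and $\psi_j$ and $\psi_j'$ are bounded on $\mathbb R$.

Let $Z\sim N(0,2)$, so that $e^{-\varepsilon^2h^2}=Ee^{i\varepsilon Zh}$. With $D_\varepsilon=\operatorname{diag}(\varepsilon^j)$ we obtain
$$G(\varepsilon^2)=VD_\varepsilon R(\varepsilon)D_\varepsilon V^\top,\qquad 
R_{jl}(\varepsilon)=E\big[Z^{j+l}\psi_j(\varepsilon Z)\overline{\psi_l(\varepsilon Z)}\big].$$
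The matrix $R$ is $C^1$ on $[0,1]$. It is positive definite for $\varepsilon>0$ because $G$ is. It is positive definite at $0$ because it is the Gram matrix of the linearly independent variables $(iZ)^j/j!$. Hence $R\asymp I$ on $[0,1]$, which gives (2) for $s\le1$.

With $\Delta=\operatorname{diag}(0,\dots,N-1)$,
$$\varepsilon\,\partial_\varepsilon G(\varepsilon^2)=VD_\varepsilon\big(\Delta R+R\Delta+\varepsilon R'\big)D_\varepsilon V^\top .$$
The middle factor is bounded, so $\pm sG'(s)\preceq CG(s)$ for $s\le1$. For $s\ge1$ we have $G(s)\asymp I$ and $sG'(s)$ is bounded. This proves both claims for $d=1$.

Repeating points amounts to a congruence by a fixed incidence matrix. In general, $G(s)$ is the entrywise product of $d$ such one-dimensional matrices. The Schur product theorem gives (2), and together with the product rule it gives (3). ∎

**Lemma 2.** In every standard model there are weights $w_\gamma(\theta)\ge0$, nonincreasing in each coordinate of $\gamma$, such that
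$$\Sigma(\theta)\asymp\sum_{\gamma\in\mathcal I}w_\gamma(\theta)\,x^\gamma(x^\gamma)^\top .$$

*Proof.* We show that the matrix of each elementary correlation is comparable, uniformly in its parameters, to a mixture $\int G(s)\,\Pi(ds)$ with $\Pi$ a finite positive measure.

The first three families are exact mixtures, since $\rho(u)=Ee^{-u^2U}$ for a positive random variable $U$.

- For the power exponential, $U$ is positive $(\alpha/2)$-stable, and $U=1$ if $\alpha=2$.
- For the rational quadratic, $U$ is gamma with shape $\alpha$ and rate $1$.
- For the Matérn, $1/U$ is gamma with shape and rate $\nu$. This follows from $\int_0^\infty t^{\nu-1}e^{-t-x^2/(4t)}dt=2(x/2)^\nu\mathcal K_\nu(x)$.

For the nugget, $I\asymp G(1,\dots,1)$.

For a spherical factor, let $A(\xi)$ be its matrix on the distinct projections of the design onto the coordinates in $B$, and let $D$ be their distance matrix. By Schoenberg [12], $-D$ is positive definite on $\mathbf 1^\perp$. So $\tau\mathbf 1\mathbf 1^\top-D\succ0$ for some $\tau$. For small $\xi$,
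$$A(\xi)=(1-\tfrac32\tau\xi)\mathbf 1\mathbf 1^\top+\tfrac32\xi(\tau\mathbf 1\mathbf 1^\top-D)+O(\xi^3)\asymp\mathbf 1\mathbf 1^\top+\xi I .$$
For every $\xi>0$, $A(\xi)$ is proportional to the Gram matrix of the indicators of distinct congruent balls in $\mathbb R^3$, so it is positive definite. It is continuous in $\xi$ and equals $I$ for large $\xi$. Thus $A(\xi)\asymp\mathbf 1\mathbf 1^\top+\min(1,\xi)I$ for all $\xi$. On the full design, the factor is therefore comparable to $G(0)+\min(1,\xi)G(1_B)$, where $1_B$ is the indicator vector of $B$.

The entrywise product of $G(s)$ and $G(s')$ is $G(s+s')$. So mixtures are closed under entrywise products and sums, and $\Sigma(\theta)\asymp\int G(s)\,\Pi_\theta(ds)$ for some finite measure $\Pi_\theta$. Apply (2) and take
$$w_\gamma=\int\prod_k\min(1,s_k)^{\gamma_k}\,\Pi_\theta(ds).\qquad∎$$

**Lemma 3.** There is a finite set $\mathcal F$ of invertible $m\times m$ matrices such that, for each $\theta$, some $F\in\mathcal F$ and some $v_1\ge\dots\ge v_m>0$ satisfy
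$$K(\theta)\asymp F\operatorname{diag}(v_1,\dots,v_m)F^\top. \tag{4}$$
If $y\notin\mathcal E$, then uniformly in $\theta$,
$$S^2\asymp\mu_m^{-1},\qquad L_a\asymp\mu_m^{a-1}\prod_{i=1}^m\Big(\frac{\mu_m}{\mu_i}\Big)^{1/2}. \tag{5}$$

The idea of bounding the likelihood by these eigenvalue ratios is due to Muré [7], in the one-parameter case.

*Proof.* Put $f_\gamma=W^\top x^\gamma$. These vectors span $\mathbb R^m$, and $K\asymp\sum w_\gamma f_\gamma f_\gamma^\top$.

List $\mathcal I$ by decreasing weight, breaking ties by increasing total degree. Since the weights are monotone, every initial segment of the list is a lower set. Go through the list and keep each $f_\gamma$ that is not in the span of its predecessors. The kept vectors are the columns $F_1,\dots,F_m$ of an invertible matrix $F$. Let $v_1\ge\dots\ge v_m$ be their weights. Only finitely many matrices $F$ can occur.

Each $f_\gamma$ is a linear combination of those $F_i$ with $v_i\ge w_\gamma$, with coefficients from a finite set. By Cauchy–Schwarz,
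$$w_\gamma f_\gamma f_\gamma^\top\preceq C\sum_iv_iF_iF_i^\top .$$
This proves (4). It follows that $\mu_1\asymp v_1$ and $\mu_m\asymp v_m$; in particular $v_m>0$.

Let $\Lambda$ be the lower set of indices listed before that of $F_m$. Then $W^\top V_\Lambda=\operatorname{span}(F_1,\dots,F_{m-1})$, so $V_\Lambda\subset\mathcal E$. Since $\ker W^\top\subset V_\Lambda$ and $y\notin V_\Lambda$, the last coordinate of $F^{-1}W^\top y$ is nonzero. It takes finitely many values as $\theta$ varies. Inverting (4) therefore gives $S^2\gtrsim1/v_m\asymp1/\mu_m$.

The reverse bound $S^2\le|y|^2/\mu_m$ is immediate, and the formula for $L_a$ follows. ∎

## 4. Counting solutions

We need a bound on the number of isolated solutions of linear equations in the entries of $\Sigma(\theta)$. For bounded Matérn orders this comes from o-minimality. Large Matérn orders will be held fixed during the count and then integrated using the next lemma.

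**Lemma 4.** There are $\nu_0$ and $C$ such that $\pm\partial_{\nu_i}\Sigma\preceq C\nu_i^{-3/2}\Sigma$ whenever $\nu_i\ge\nu_0$.

*Proof.* By the product rule and the Schur product theorem, it suffices to treat one Matérn factor. Its matrix is $E\,G(e^{-Y}s)$, where $s$ does not depend on $\nu$, and $Y$ has density
$$\frac{\nu^\nu}{\Gamma(\nu)}e^{-\nu\chi(t)},\qquad \chi(t)=e^t-t .$$

Fix $v\in\mathbb R^n$ and put $\varphi(t)=v^\top G(e^{-t}s)v$. By (3), $|\varphi(t)-\varphi(0)|\le(e^{\kappa|t|}-1)\varphi(0)$. For $j=\pm2\kappa$ and $\nu\to\infty$,
$$Ee^{jY}=\frac{\Gamma(\nu+j)}{\Gamma(\nu)\nu^j}=1+O(1/\nu).$$
So for large $\nu$, uniformly in $s$ and $v$,
$$E(\varphi(Y)-\varphi(0))^2\le\varphi(0)^2\,E\big(e^{2\kappa Y}+e^{-2\kappa Y}-2\big)\le C\varphi(0)^2/\nu .$$
In particular, $E\varphi(Y)\ge\varphi(0)/2$ for large $\nu$.

The law of $Y$ is an exponential family in $\nu$. Hence
$$\partial_\nu E\varphi(Y)=-\operatorname{Cov}(\varphi(Y),\chi(Y)),\qquad 
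\operatorname{Var}\chi(Y)=(\log\Gamma)''(\nu)-\nu^{-1}\le\nu^{-2}.$$
Cauchy–Schwarz gives $|\partial_\nu E\varphi(Y)|\le C\nu^{-3/2}E\varphi(Y)$, as required. ∎

Fix such a $\nu_0$, larger than every constant Matérn order in the model. We use two published results. "Definable" means definable with real parameters in the structure of Fact A.

**Fact A** (van den Dries and Speissegger [13, Theorems A and B]; the definitions are recalled in [14, §4]). The structure $\mathbb R_{\mathcal G,\exp}$ is an o-minimal expansion of the real field. It defines $\exp$ and the restrictions of real analytic functions to compact boxes. It also defines the following functions, which are special cases of its generators. Put
$$\Omega_p=\{z:0<|z|<1,\ |\arg z|<3\pi/4\}\cup\{z:|z|<1/(p+1)\}.$$
Let $f_p$, $p\ge0$, be bounded holomorphic functions on $\Omega_p\times\{|w|<1/4\}$, real at real points, with $\sum_p2^p\sup|f_p|<\infty$. Then $\sum_pf_p$, restricted to $[0,\frac12]\times[0,\frac18]$, is definable.

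**Fact B** (Khovanskii's finiteness theorem for nested Rolle leaves; see Lion and Speissegger [15] and the exposition [16]). Let $U$ be a connected open definable subset of a Euclidean space. Let $\omega_1,\dots,\omega_k$ be smooth definable 1-forms on $U$, independent at every point, such that each distribution $d_j=\bigcap_{i\le j}\ker\omega_i$ is integrable. A *nested Rolle leaf* is a chain $U=U_0\supset\dots\supset U_k$ such that, for each $j\ge1$:

- $U_j$ is a leaf of $d_j$ and a closed submanifold of $U_{j-1}$;
- every $C^1$ curve in $U_{j-1}$ with both endpoints in $U_j$ is tangent to $d_j$ somewhere.

For each definable $Z\subset U$, the number of connected components of $Z\cap U_k$ is bounded independently of the nested Rolle leaf.

**Lemma 5.** The function $(\nu,u)\mapsto M_\nu(u)$ is definable on $(0,\nu_0)\times(0,\infty)$.

*Proof.* Real powers are definable and $1/\Gamma$ is entire, so it suffices to treat $\mathcal K_\nu(x)$.

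For $x\le2$ and noninteger $\nu$, use
$$\mathcal K_\nu(x)=\frac{\pi}{2\sin\pi\nu}\Big[(x/2)^{-\nu}\Phi(-\nu,x)-(x/2)^{\nu}\Phi(\nu,x)\Big],\qquad 
\Phi(\nu,x)=\sum_{j\ge0}\frac{(x/2)^{2j}}{j!\,\Gamma(j+\nu+1)} .$$
The function $\Phi$ is entire in both variables, so this expression is definable. The values at integer $\nu$ are limits of it, and are therefore definable too.

For $x\ge2$, use the classical formula
$$\mathcal K_\nu(x)=\sqrt{\frac{\pi}{2x}}\,\frac{e^{-x}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-t}t^{\nu-1/2}\Big(1+\frac{tz}{2}\Big)^{\nu-1/2}dt,\qquad z=1/x .$$
Write $\nu=\nu_*+w$, with $\nu_*\in[0,\nu_0]$ fixed and $|w|<1/4$. Let $f_p(z,w)$ be the part of the integral over $[p,p+1]$.

For $z\in\Omega_p$ and $t\in[p,p+1]$, the number $1+tz/2$ avoids the negative real axis and has modulus in $[\frac12,p+2]$. Also $\operatorname{Re}\nu-\frac12>-\frac34$. So $f_p$ is holomorphic, and
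$$\sup|f_p|\le Ce^{-p}(p+2)^{2\nu_0+2}.$$
Fact A applies. Finitely many intervals $[\nu_*,\nu_*+\frac18]$ cover $[0,\nu_0]$. ∎

For $Q\subset\{1,\dots,\ell\}$, consider the region where $\nu_i>\nu_0$ for $i\in Q$ and $\nu_i<\nu_0$ for $i\notin Q$. These $2^\ell$ regions cover $\Theta$ up to a null set. On such a region write $\theta=(\theta',\nu_Q)$, with
$$\theta'\in\Theta'=H\times(0,\nu_0)^{\ell-|Q|},\qquad r'=r-|Q| .$$

**Lemma 6.** There is $N$ such that, for every $\nu_Q\in(\nu_0,\infty)^Q$ and all real $n\times n$ matrices $A_1,\dots,A_{r'}$, the set
$$\{\theta'\in\Theta':\ \operatorname{tr}(A_j\Sigma(\theta',\nu_Q))=0\text{ for }1\le j\le r'\} \tag{6}$$
has at most $N$ isolated points.

*Proof.* Let $e$ index the choices of a Matérn factor whose order belongs to $\nu_Q$, together with a pair of design points at which its argument is nonzero. Write $\nu(e)$ for the order and $u_e(\eta)$ for the argument.

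Bessel's equation gives $M_\nu''=(2\nu-1)M_\nu'/u+4\nu M_\nu$. Since $M_\nu>0$, the functions $v=M_\nu'/M_\nu$ and $w=M_\nu$ satisfy, on $(0,\infty)$,
$$v'=R(\nu,u,v):=4\nu+(2\nu-1)v/u-v^2,\qquad w'=vw .$$

Let $U$ be the product of open intervals whose coordinates are: $\theta'\in\mathbb R^{r'}$; the entries of the $A_j$; the orders $\nu_i>\nu_0$ for $i\in Q$; and variables $u_e>0$ and $v_e,w_e\in\mathbb R$ for each $e$. Take the following forms, in this order:

1. the differentials of the entries of the $A_j$ and of the $\nu_i$, $i\in Q$;
2. for each $e$, the form $dv_e-R(\nu(e),u_e,v_e)\,du_e$, followed by $dw_e-v_ew_e\,du_e$.

These forms are semialgebraic and pointwise independent. The exterior derivative of each lies in the ideal generated by it and its predecessors, so the distributions $d_j$ are integrable.

Fix values of the $A_j$ and of $\nu_Q$, one coordinate at a time. Then impose successively $v_e=(M_{\nu(e)}'/M_{\nu(e)})(u_e)$ and $w_e=M_{\nu(e)}(u_e)$. At each step, $U_j$ is a connected closed graph in $U_{j-1}$. It is the zero set of a function $f$ on $U_{j-1}$ with $df=\omega_j$ at the points of $U_j$.

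If $\omega_j$ never vanishes on the velocity of a curve in $U_{j-1}$, then the derivative of $f$ along the curve has the same strict sign at every zero of $f$. Such a curve meets $U_j$ at most once. So the chain is a nested Rolle leaf.

In the formula for $\Sigma$, replace each value $M_{\nu(e)}(u_e(\eta))$ by $w_e$. By Lemma 5, the resulting matrix $\widetilde\Sigma$ is a definable function of $\theta'$ and the $w_e$. Let $Z\subset U$ be defined by
$$\theta'\in\Theta',\qquad u_e=u_e(\eta)\ \text{ for all }e,\qquad \operatorname{tr}(A_j\widetilde\Sigma)=0\ \text{ for all }j.$$
This is a single definable set, and its intersection with the last leaf of the chain is homeomorphic to (6). Each isolated point is a connected component, so Fact B gives the bound. ∎

## 5. The prior has polylogarithmic growth

**Proposition 4.** For every standard model and all $T\ge1$,
$$\int_{\operatorname{cond}K\le T}J_K\,d\theta\le C(1+\log T)^{m-1}. \tag{7}$$
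Consequently, for every $\epsilon>0$,
$$\int_\Theta(\operatorname{cond}\Sigma)^{-\epsilon}\,(J_K+J_\Sigma)\,d\theta<\infty. \tag{8}$$

*Proof.* Work on the region indexed by $Q$. Let $g'$ be the block of $g_K$ belonging to $\theta'$, and put $J'=(\det g')^{1/2}$, with $J'=1$ if $r'=0$.

*Step 1: large orders.* By Lemma 4, the diagonal entry of $g_K$ belonging to $\nu_i$, $i\in Q$, is at most $C\nu_i^{-3}$. Fischer's determinant inequality gives
$$J_K\le CJ'\prod_{i\in Q}\nu_i^{-3/2}.$$
The product is integrable over $(\nu_0,\infty)^Q$. This settles the case $r'=0$. For $r'\ge1$, it suffices to show that, uniformly in $\nu_Q$,
$$\int_{\{\theta':\ \operatorname{cond}K\le T\}}J'\,d\theta'\le C(1+\log T)^{m-1}. \tag{9}$$

*Step 2: a covering.* If $\operatorname{cond}K\le T$, then $v_1/v_m\le CT$ in (4). Put
$$e_i=\lfloor\log_2(v_i/v_m)\rfloor,\qquad P=\operatorname{diag}(2^{-e_i/2})F^{-1}.$$
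Then $\operatorname{cond}(PKP^\top)\le C_0$, with $C_0$ independent of $\theta$ and $T$. Since $e_m=0$ and $\mathcal F$ is finite, at most $C(1+\log T)^{m-1}$ matrices $P$ occur.

So the domain in (9) is covered by that many sets
$$\Theta'_P=\{\theta':\operatorname{cond}(PKP^\top)\le C_0\}.$$
It remains to bound $\int_{\Theta'_P}J'\,d\theta'$ uniformly in $P$ and $\nu_Q$.

*Step 3: one piece.* We bound the volume by counting points in fibres, as is usual in tame geometry [17]. Put
$$\widehat K=PKP^\top/\operatorname{tr}(PKP^\top).$$
Then $g_{\widehat K}=g_K$, and all entries of $\widehat K$ lie in $[-1,1]$. On $\Theta'_P$ we have $\widehat K\succeq I/(mC_0)$, so
$$g'\preceq(mC_0)^2\big(\operatorname{tr}\partial_i\widehat K\,\partial_j\widehat K\big)_{i,j\le r'} .$$
By the Cauchy–Binet formula, on $\Theta'_P$,
$$J'\le(mC_0)^{r'}\sum_{\Psi}|\det D\Psi|,$$
where $\Psi:\Theta'\to[-1,1]^{r'}$ runs over the finitely many choices of $r'$ entries of $\widehat K$.

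An equation $\widehat K_{ij}=t$ is equivalent to $(PKP^\top)_{ij}-t\operatorname{tr}(PKP^\top)=0$, which is linear and homogeneous in $\Sigma$. So each fibre of $\Psi$ has the form (6). A point with $\det D\Psi\ne0$ is isolated in its fibre. By Lemma 6 and the area formula,
$$\int_{\Theta'}|\det D\Psi|\,d\theta'\le2^{r'}N .$$
This proves (9), and hence (7).

Summing (7) over dyadic ranges gives $\int(\operatorname{cond}K)^{-\epsilon}J_K\,d\theta<\infty$. The case $q=0$ gives the same statement for $\Sigma$. Since $\operatorname{cond}K\le\operatorname{cond}\Sigma$, (8) follows. ∎

## 6. Proofs of the theorems

**Proof of Theorem 1.** Since $\mu_m\le n$ and $a\ge1$, (5) gives $L_a\lesssim(\operatorname{cond}K)^{-1/2}$. By (7),
$$\int_{\operatorname{cond}K\ge T}L_aJ_K\,d\theta\lesssim\sum_{j\ge0}(2^jT)^{-1/2}\big(1+\log(2^{j+1}T)\big)^{m-1}\lesssim T^{-1/2}(1+\log T)^{m-1}.$$
Taking $T=1$ gives propriety. ∎

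**Proof of Theorem 2.** Since $\Sigma^{-1}\succeq I/n$, we have $|X^\top\Sigma^{-1}X|\gtrsim1$. By (8), all three posteriors are therefore proper as soon as
$$|X^\top\Sigma^{-1}X|^{1/2}L_a\lesssim(\operatorname{cond}\Sigma)^{-\epsilon}\quad\text{for some }\epsilon>0. \tag{10}$$

*(a)* In Lemma 2, $w_0$ is the largest weight and $\operatorname{tr}\Sigma=n$. So $w_0\gtrsim1$, and $\Sigma\succeq C^{-1}\mathbf 1\mathbf 1^\top$. Testing this on the vector $\Sigma^{-1}\mathbf 1$ gives $\mathbf 1^\top\Sigma^{-1}\mathbf 1\le C$. By (1),
$$\mu_m^m\le|K|\lesssim|\Sigma|\lesssim\lambda_n\lesssim(\operatorname{cond}\Sigma)^{-1}.$$
Thus, when $X=\mathbf 1$, any bound $L_a\lesssim\mu_m^\delta$ with $\delta>0$ implies (10). By (5), $L_a\lesssim\mu_m^{a-1}$, which proves (a).

*(b)* Let $\rho_1,\rho_2\in[0,1)$ be the correlations along the two sides of the rectangle. Its $4\times4$ correlation matrix is a Kronecker product. That matrix has three orthonormal eigenvectors orthogonal to $\mathbf 1$, with eigenvalues
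$$e_1=(1-\rho_1)(1+\rho_2),\quad e_2=(1+\rho_1)(1-\rho_2),\quad e_3=(1-\rho_1)(1-\rho_2).$$
Extended by zero, these eigenvectors lie in $\operatorname{col}W$. So $e_1,e_2,e_3$ are the eigenvalues of a compression of $K$. By interlacing,
$$\mu_1\mu_2\ge e_1e_2\ge e_3\ge\mu_m .$$
Then (5) gives
$$L_a\lesssim\mu_m^{a-1}\frac{\mu_m}{\sqrt{\mu_1\mu_2}}\le\mu_m^{a-1/2}.$$
As shown in (a), this implies (10).

*(c)* Here $\Sigma=\Sigma_1\otimes\dots\otimes\Sigma_b$. We claim that
$$\lambda_m\le n(\operatorname{cond}\Sigma)^{-1/2},\qquad \lambda_m^{m-1}\le|\Sigma|. \tag{11}$$
Granting this, (1), (5) and $\mu_m\le\lambda_m$ give
$$|X^\top\Sigma^{-1}X|^{1/2}L_a\asymp|\Sigma|^{-1/2}\mu_m^{m/2+a-1}\le\lambda_m^{a-1/2},$$
and (10) follows.

To prove (11), divide the eigenvalues of $\Sigma_k$ by the smallest one, and write the logarithms of these ratios as
$$0=\delta_{k,1}\le\dots\le\delta_{k,n_k}=s_k .$$
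The numbers $\log(\lambda_i/\lambda_n)$ are the $n$ sums $\sum_k\delta_{k,i_k}$. The largest is $s=\sum_ks_k=\log\operatorname{cond}\Sigma$. The $(q+1)$st smallest is $\tau=\log(\lambda_m/\lambda_n)$.

Under either hypothesis in (c), $n_k\ge q+1$ and $n/n_k\ge q+1$. Varying only the $k$th index produces $n_k$ sums that are at most $s_k$. So $\tau\le s_k$ for every $k$, and $\tau\le s/2$. Since $\lambda_m=\lambda_1e^{\tau-s}$, this proves the first inequality in (11).

Let $j_k$ be the number of indices $i\ge2$ with $\delta_{k,i}<\tau$. Then $\sum_i\delta_{k,i}\ge s_k+(n_k-2-j_k)\tau$. Using $\log\lambda_n\ge-s$, and then $s_k\ge\tau$, we get
$$\begin{aligned}
\log\frac{|\Sigma|}{\lambda_m^{m-1}}
&=(q+1)\log\lambda_n+\sum_k\frac n{n_k}\sum_i\delta_{k,i}-(m-1)\tau\\
&\ge\sum_k\Big(\frac n{n_k}-q-1\Big)s_k+\tau\sum_k\frac n{n_k}(n_k-2-j_k)-(m-1)\tau\\
&\ge\tau\Big[(b-1)(m-1)-\sum_k(1+j_k)\frac n{n_k}\Big].
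\end{aligned}$$
If $\tau=0$ we are done. Otherwise, at most $q$ of the sums are below $\tau$, and the sum with all $i_k=1$ is one of them. So $\sum_kj_k\le q-1$. The bracket is then nonnegative in each case:

- If all $n_k\ge q+2$, then $n\ge(q+2)^2$, and the sum in the bracket is at most
$$\frac{(b+q-1)n}{q+2}\le(b-1)\frac{(q+1)n}{q+2}\le(b-1)(m-1).$$
- If $q=1$, $n\ge8$ and $b=2$, the sum is $n_1+n_2\le2+n/2\le n-2=m-1$.
- If $q=1$, $n\ge8$ and $b\ge3$, the sum is at most $bn/2\le\frac34(b-1)n\le(b-1)(n-2)$.

This proves (11). ∎

## 7. Proof of Proposition 3

*(i)* Let $D_k=(|x_{ik}-x_{jk}|^\alpha)_{ij}$. We first check that for almost every design the $D_k$ are linearly independent.

Given $D_1,\dots,D_{k-1}$, choose a nonzero vector $(v_2,\dots,v_n)$ orthogonal to the off-diagonal parts of their first rows. This is possible because $k-1<n-1$. On each region where the ordering of $t_1,\dots,t_n$ is fixed, the function $\sum_{j\ge2}v_j|t_1-t_j|^\alpha$ is analytic and not identically zero. So $D_k$ lies outside the span of its predecessors for almost every choice of the $k$th coordinates.

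Fix such a design, with distinct values in each coordinate. The matrices $K_k=-W^\top D_kW$ are positive definite [12]. They are also linearly independent. Indeed, a symmetric $D$ with $W^\top DW=0$ has the form $\mathbf 1v^\top+v\mathbf 1^\top$, and so vanishes if its diagonal does.

Let $\theta=t\omega$ with $\omega\in[1,2]^d$, and put $P_t=(n^{-1/2}\mathbf 1,\ t^{-1/2}W)$. As $t\to0$, uniformly in $\omega$,
$$P_t^\top\Sigma P_t\to\begin{pmatrix}n&0\\0&\sum_k\omega_kK_k\end{pmatrix},\qquad 
P_t^\top(\theta_k\partial_k\Sigma)P_t\to\begin{pmatrix}0&0\\0&\omega_kK_k\end{pmatrix}.$$
The first limit is positive definite, and the $d+1$ limits are linearly independent. Hence, in the coordinates $\log\theta_k$, the density $J_\Sigma$ is bounded below on $\{t\omega:0<t<t_0,\ \omega\in[1,2]^d\}$ for some $t_0>0$. This set has infinite Lebesgue measure in those coordinates.

On this set $K\asymp tI$. Since $L_1$ is invariant under scaling of $K$, it is bounded below there. So the posterior is improper.

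*(ii)* Put $t_k=\tanh(\theta_k/2)\in(0,1)$. Use the orthonormal basis consisting of the constant, the two main effects and the interaction. In this basis, $\Sigma$ is a scalar in $[1,4]$ times $\operatorname{diag}(1,t_1,t_2,t_1t_2)$.

In the coordinates $\log t_k$, the density $J_\Sigma$ is therefore a positive constant. If $X=\mathbf 1$, so is $J_K$, and $\pi^{J2}\asymp J_\Sigma$. The region $\frac12\le t_1/t_2\le2$ has infinite measure in these coordinates. Work in this region and write $t=t_1$.

Let $X=\mathbf 1$, so that $|K|\asymp t^4$. We may assume $a>-1/2$, since otherwise $L_a=\infty$.

- For every $y$ we have $S^2\lesssim t^{-2}$, so $L_a\gtrsim t^{2a-1}$. This is bounded below when $a\le1/2$.
- If $y$ has zero interaction, then $S^2\lesssim t^{-1}$, so $L_a\gtrsim t^{a-3/2}$. This is bounded below when $a\le3/2$.

Finally, let $X=(1,2,2,4)^\top$. Its interaction is nonzero, so for every $y$ some $\beta$ removes the interaction of $y-X\beta$. Thus $S^2\lesssim t^{-1}$. By (1),
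$$\pi^{J2}L_{3/2}\asymp J_\Sigma\,|\Sigma|^{-1/2}(S^2)^{-2}\gtrsim t^{-2}\,t^{2}=1 .$$
In each case the posterior integral diverges. ∎

## References

1. R. Paulo, Default priors for Gaussian processes, *Ann. Statist.* 33 (2005), 556–582.
2. J. O. Berger, V. De Oliveira and B. Sansó, Objective Bayesian analysis of spatially correlated data, *J. Amer. Statist. Assoc.* 96 (2001), 1361–1374.
3. C. Ren, D. Sun and S. K. Sahu, Objective Bayesian analysis of spatial models with separable correlation functions, *Canad. J. Statist.* 41 (2013), 488–507.
4. C. Ren, D. Sun and C. He, Objective Bayesian analysis for a spatial model with nugget effects, *J. Statist. Plann. Inference* 142 (2012), 1933–1946.
5. H. Kazianka and J. Pilz, Objective Bayesian analysis of spatial data with uncertain nugget and range parameters, *Canad. J. Statist.* 40 (2012), 304–327.
6. M. Gu, X. Wang and J. O. Berger, Robust Gaussian stochastic process emulation, *Ann. Statist.* 46 (2018), 3038–3066.
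7. J. Muré, Propriety of the reference posterior distribution in Gaussian process modeling, *Ann. Statist.* 49 (2021), 2356–2377.
8. J. Muré, Optimal compromise between incompatible conditional probability distributions, with application to objective Bayesian kriging, arXiv:1703.07233.
9. M. Gu and V. De Oliveira, Prior distributions for Gaussian processes in computer model emulation and calibration, arXiv:2503.12257 (2025).
10. Z. Han and V. De Oliveira, Default priors for the smoothness parameter in Gaussian Matérn random fields, *Bayesian Anal.* (2024), doi:10.1214/24-BA1431.
11. S. Barthelmé and K. Usevich, Spectral properties of kernel matrices in the flat limit, *SIAM J. Matrix Anal. Appl.* 42 (2021), 17–57.
12. I. J. Schoenberg, On certain metric spaces arising from Euclidean spaces by a change of metric and their imbedding in Hilbert space, *Ann. of Math.* 38 (1937), 787–793.
13. L. van den Dries and P. Speissegger, The field of reals with multisummable series and the exponential function, *Proc. London Math. Soc.* 81 (2000), 513–565.
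14. A. Padgett and P. Speissegger, Definability of complex functions in o-minimal structures, arXiv:2506.15119 (2025).
15. J.-M. Lion and P. Speissegger, The theorem of the complement for nested sub-Pfaffian sets, *Duke Math. J.* 155 (2010), 35–90.
16. P. Speissegger, Pfaffian sets and o-minimality, in *Lecture Notes on O-Minimal Structures and Real Analytic Geometry*, Fields Inst. Commun. 62, Springer, 2012.
17. Y. Yomdin and G. Comte, *Tame Geometry with Application in Smooth Analysis*, Lecture Notes in Math. 1834, Springer, 2004.
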